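\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{exam}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dive}{\operatorname{div}}

\title{\bf On the existence of a complete connection\\ in a projective class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every conformal class of Riemannian metrics contains a complete metric. We
settle the corresponding question for projective classes of linear
connections. If no half-geodesic stays in a compact set, the class contains a
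geodesically complete connection. In general it does not, and there are
counterexamples on every manifold of dimension at least three. The main result
is a rigidity theorem valid in all dimensions: a closed properly convex real
projective manifold carries a complete connection with straight geodesics if
and only if it is hyperbolic. If the manifold is strictly convex and not
hyperbolic, then for every such connection almost every geodesic is incomplete
in both directions. The proof computes the mean growth rate of the speed of
geodesics as a mixed volume, independent of the connection, and applies
Minkowski's inequality.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $M$ be a manifold of dimension $n\geq 2$ and $\nabla$ a torsion-free
connection in its tangent bundle. The \emph{projective class} of $\nabla$
consists of all torsion-free connections with the same unparametrized
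geodesics. It is an affine space over the $1$-forms on $M$. Geodesic
completeness depends on the parametrization, and one may ask whether it can
always be achieved within the class:
\begin{center}
\emph{Which projective classes contain a geodesically complete connection?}
\end{center}
For conformal classes of Riemannian metrics there is no obstruction, by the
theorem of Nomizu and Ozeki \cite{NO}. Matveev \cite{Mat} has treated the
analogous problem for the changes $F\mapsto F+df$ of a Finsler metric. For
connections the question is of interest even when $M$ is closed, because
compactness does not imply completeness.

Howard \cite{How} has shown that the standard projective class of any open
subset of $\R^n$ contains a complete connection. The next case to consider is
that of the closed quotients $M=\Omega/\Gamma$ of a bounded convex domain
$\Omega$ by a group of projective transformations, the \emph{closed properly
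convex projective manifolds}. When $\Omega$ is an ellipsoid, $M$ is hyperbolic
and the Levi-Civita connection is a solution. There are many other examples:
tori covered by simplices, higher rank locally symmetric spaces covered by
projectivized symmetric cones, the convex surfaces of \cite{Gol}, and, in every
dimension, deformations of hyperbolic manifolds \cite{JM,Ben}. Each of them has
a distinguished connection in its class, the Blaschke connection of the affine
sphere of Cheng and Yau \cite{CY}.

Two earlier results bear on this case. Opozda \cite{Opo}, in a study of the
completeness of induced connections on hypersurfaces, observed that the induced
connection is incomplete if the cubic form is parallel and nonzero. Mettler and
Paternain \cite{MP} proved that a closed oriented convex projective surface of
negative Euler characteristic whose class contains a Weyl connection is
hyperbolic. They deduce this from a vanishing theorem for a transport equation,
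obtained from a Pestov identity. Their paper is the closest to ours, since for
these surfaces Liv\v{s}ic's theorem reduces the completeness question to the
same equation. Their argument uses the complex structure of the surface.

The main purpose of this article is to answer the question for all closed
properly convex manifolds (Theorem \ref{TMain}): \emph{the projective class
contains a complete connection if and only if $\Omega$ is an ellipsoid}. We
make no assumption on the dimension, on the regularity of $\partial\Omega$ or
on the Ricci tensor of the connection. The characterization of hyperbolic
surfaces in \cite{MP} follows as a special case.

The method is as follows. The logarithm of the speed of a geodesic is the
integral of a function $\psi$ along a flow on the bundle of directions.
Completeness forces the mean of $\psi$ to vanish for every invariant measure. A
projective change adds an arbitrary $1$-form to $\psi$. To obstruct the whole
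class we therefore need an invariant measure which annihilates \emph{all}
$1$-forms, closed or not, but does not annihilate $\psi$. Now a connection in
the class places in each cotangent space a convex body $B$, a slice of the cone
dual to the cone over $\Omega$. Changing the connection only translates $B$.
The surface area measures of these bodies fit together into an invariant
measure $\mu$, and we find
\[
  \int\psi\,d\mu \;=\; n\int_M\big(\vol(B)-V_1(B,-B)\big), \eqno(*)
\]
where $V_1$ is the first mixed volume. By Minkowski's inequality the right hand
side is negative unless every $B$ has a centre of symmetry, and this happens
only for the ellipsoid.

Several of the ingredients are known. The support function of $B$ is the Funk
metric up to a $1$-form, and $\mu$ is its Liouville measure up to a change of
time. The projective invariance of the associated Holmes--Thompson volume is
due to Faifman \cite{Fai}. The odd part of the Funk metric appears in Crampon's
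work on the Lyapunov exponents of Hilbert geometries \cite{Cra}, and the
Sinai--Ruelle--Bowen measures of the strictly convex case are studied by Foulon
and Kim \cite{FK}. Comparing two length structures by integrating one against
the Liouville measure of the other is a familiar device in rigidity theory, see
for instance \cite{CD}. To our knowledge, the identity $(*)$ and its
consequences for completeness are new.

Section 1 expresses completeness in terms of $\psi$. Section 2 gives the
positive answer when no geodesic is imprisoned, which extends Howard's theorem
to curved projective classes. Section 3 defines the bodies $B$, and Section 4
constructs the invariant measure. The rigidity theorem and its corollaries are
proved in Section 5. In Section 6 we obtain counterexamples on arbitrary
manifolds of dimension at least three and among Levi-Civita connections. We end
with some open problems. The facts from convex geometry that we use are stated
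in the appendix.

\subsubsection*{Notation}

Manifolds are connected and without boundary. Manifolds, connections and
$1$-forms are of class $C^\infty$, and connections are torsion-free. A function
$f$ on a tangent bundle minus its zero section is \emph{homogeneous of degree
$k$} if $f(\lambda v)=\lambda^kf(v)$ for all $\lambda>0$. We put
$\check f(v):=f(-v)$. We regard $1$-forms as functions on the tangent bundle.

\section{Projective equivalence and completeness}

For a connection $\nabla$ and a $1$-form $\alpha$ put
\begin{equation}\label{EProj}
  \nabla^\alpha_XY:=\nabla_XY+\alpha(X)Y+\alpha(Y)X .
\end{equation}
By Weyl's theorem \cite{Wey}, the connections with the same unparametrized
geodesics as $\nabla$ are exactly the $\nabla^\alpha$.

Fix a complete Riemannian metric $g$ on $M$, with norm $|\cdot|$ and unit
tangent bundle $SM$. The geodesics of $\nabla$, parametrized by their
$g$-arclength $\tau$, define a smooth flow $\phi_\tau$ on $SM$. This flow
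exists for all time because $g$ is complete, and it depends only on $g$ and the
projective class. Let $\mathsf{Y}$ be its generator. Define
\[
  \psi_\nabla(v):=\tfrac12(\nabla_vg)(v,v),\qquad v\in SM .
\]
Equation (\ref{EProj}) gives
\begin{equation}\label{EPsiChange}
  \psi_{\nabla^\alpha}=\psi_\nabla-2\alpha .
\end{equation}

Let $c(s)$ be the geodesic of $\nabla$ with $\dot c(0)=v\in SM$, and let
$\sigma=|\dot c|=d\tau/ds$ be its speed. From
$\frac{d}{ds}\,g(\dot c,\dot c)=(\nabla_{\dot c}g)(\dot c,\dot c)$ we obtain
\begin{equation}\label{ESpeed}
  \sigma(\tau)=\exp\int_0^\tau\psi_\nabla(\phi_tv)\,dt,
  \qquad
  s(\tau)=\int_0^\tau\frac{dt}{\sigma(t)} .
\end{equation}
Hence $c$ is complete in the future if and only if $s(\tau)\to+\infty$ as
$\tau\to+\infty$, and likewise in the past. Whenever the limit exists, we write
\[
  \psi_\nabla^-(v):=\lim_{T\to\infty}\frac1T\int_{-T}^0\psi_\nabla(\phi_tv)\,dt .
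\]

\begin{lemma}\label{LMean}
If $\psi^-_\nabla(v)<0$, the geodesic with initial velocity $v$ is incomplete
in the past. If $M$ is closed and $\nabla$ is complete, then
$\int\psi_\nabla\,d\mu=0$ for every finite $\phi$-invariant measure $\mu$ on
$SM$.
\end{lemma}

\begin{proof}
If $\psi_\nabla^-(v)<0$, then $\sigma(-T)$ grows exponentially with $T$, so
$s(-T)$ stays bounded by (\ref{ESpeed}).

By Birkhoff's theorem, $\psi_\nabla^-$ exists $\mu$-almost everywhere and has
the same integral as $\psi_\nabla$. Completeness therefore implies
$\int\psi_\nabla\,d\mu\geq0$. The same argument with forward averages gives the
opposite inequality.
\end{proof}

\section{Projective classes without imprisoned geodesics}

\begin{defi}
A projective class is \emph{non-imprisoning} if no half-orbit
$\{\phi_\tau v:\tau\geq0\}$ projects into a compact subset of $M$.
\end{defi}

The condition does not depend on $g$. It allows a geodesic to return infinitely
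often to a compact set. It holds for the standard projective class of any open
subset of $\R^n$.

\begin{theorem}\label{TPositive}
If the projective class of $\nabla$ is non-imprisoning, there is a smooth
function $f$ on $M$ such that $\nabla^{df}$ is complete.
\end{theorem}

\begin{proof}
Let $r$ be the $g$-distance from a fixed point. The sets $K_j:=\{r\leq j\}$,
$j\in\mathbb{N}$, are compact. There is a number $L_j$ which bounds the length
of every geodesic segment contained in $K_j$. Otherwise the initial vectors of
longer and longer segments would accumulate at a vector whose forward orbit
stays over $K_j$. Let $c_j$ be the maximum of $|\psi_\nabla|$ over $K_j$.
Choose a smooth function $f$ such that
\[
  2f\geq c_{j+1}L_{j+1}\quad\text{on }\{j\leq r\leq j+1\},\qquad j\geq 0 .
\]

Let $x(\tau)$, $\tau\geq 0$, be the projection of a half-orbit. For
$j>r(x(0))$ let $\tau_j$ be the first time at which $r(x(\tau))=j$. It is
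finite by hypothesis. Since $r$ is $1$-Lipschitz, the interval
$I_j:=[\tau_{j+1}-1,\tau_{j+1}]$ is contained in $[\tau_j,\tau_{j+1}]$, and
$j\leq r(x(\tau))\leq j+1$ for $\tau\in I_j$. The curve stays in $K_{j+1}$ up to
time $\tau_{j+1}$, so $\tau_{j+1}\leq L_{j+1}$. By (\ref{EPsiChange}) and
(\ref{ESpeed}), the speed of the corresponding geodesic of $\nabla^{df}$
satisfies
\[
  \sigma(\tau)\leq\exp\big(c_{j+1}L_{j+1}-2f(x(\tau))+2f(x(0))\big)
  \leq e^{2f(x(0))},\qquad\tau\in I_j .
\]
Each $I_j$ thus contributes at least $e^{-2f(x(0))}$ to the affine parameter.
So every geodesic is complete in the future, and, by reversing it, in the past.
\end{proof}

\section{The convex bodies of a compatible connection}

In Sections 3 to 5, $\Omega\subset\R^n\subset\mathbb{RP}^n$ is a bounded convex
open set, $n\geq2$, and $\Gamma$ is a group of projective transformations which
acts freely, properly discontinuously and cocompactly on $\Omega$. We put
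$M:=\Omega/\Gamma$. The manifold $M$ is called \emph{strictly convex} if
$\partial\Omega$ contains no segment, and \emph{hyperbolic} if $\Omega$ is an
ellipsoid.

\begin{defi}
A connection on $M$ is \emph{compatible} if its geodesics lift to
reparametrized straight segments in $\Omega$.
\end{defi}

The flat connections of affine charts are compatible locally, and they can be
patched by a partition of unity. So the compatible connections form a
projective class. Let $\nabla$ be one of them. Its lift to $\Omega$ is obtained
from the flat connection of $\R^n$ by the change (\ref{EProj}) with a unique
$1$-form $a$ on $\Omega$. The form $a$ need not be $\Gamma$-invariant.

For $y\in\Omega$ and $v\neq0$ the \emph{Funk metric} $F(y,v)>0$ is defined by
the condition $y+v/F(y,v)\in\partial\Omega$. Thus $F(y,\cdot)$ is the support
function of the polar body
\[
  P_y:=\{\eta\in\R^n:\ \eta\cdot(z-y)\leq1\ \text{for all }z\in\Omega\},
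\]
which we regard as a subset of $T_y^*\Omega$. Let
$\mathsf{X}:=\sum_iv^i\,\partial/\partial y^i$. By definition
$F(y+tv,v)^{-1}=F(y,v)^{-1}-t$. This gives Okada's equations \cite{Oka},
\begin{equation}\label{EOkada}
  \mathsf{X}F=F^2,\qquad \mathsf{X}\check F=-\check F^2 ,
\end{equation}
where the derivatives are taken along lines and exist for any $\Omega$. The sum
$H:=F+\check F$ is twice the Hilbert metric. It is the infinitesimal cross
ratio with the two boundary points of a line, and is therefore
$\Gamma$-invariant.

\begin{prop}\label{PG}
The function $G:=F-a$ on $T\Omega$ is $\Gamma$-invariant. On $SM$ we have
\begin{equation}\label{EPsiG}
  \psi_\nabla=G-\check G-\mathsf{Y}\log H .
\end{equation}
\end{prop}

\begin{proof}
A geodesic of $\nabla$ has the form $c(s)=y+t(s)v$ with $\dot t>0$ and
$\ddot t=-2a(v)\dot t^{\,2}$. By (\ref{EOkada}),
\[
  \mathsf{X}\log H=\frac{F^2-\check F^2}{F+\check F}=F-\check F .
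\]
Since $H(\dot c)=\dot t\,H(y+tv,v)$, it follows that
\begin{equation}\label{EHSpeed}
  \frac{d}{ds}\log H(\dot c)=(F-\check F-2a)(\dot c)=(G-\check G)(\dot c).
\end{equation}
The left hand side is built from $H$ and $\nabla$, so $G-\check G$ is
$\Gamma$-invariant. The sum $G+\check G=H$ is invariant too, and hence so is
$G$. To obtain (\ref{EPsiG}), write $H(\dot c)=\sigma\,H(\dot c/\sigma)$ and
compare (\ref{EHSpeed}) with (\ref{ESpeed}).
\end{proof}

\begin{defi}
We put $B_y:=P_y-a_y\subset T_y^*\Omega$. This is the convex body with support
function $G(y,\cdot)$.
\end{defi}

By Proposition \ref{PG}, the $B_y$ descend to a continuous field $B$ of convex
bodies in $T^*M$. They have nonempty interior, but need not contain the origin.
Replacing $\nabla$ by $\nabla^\alpha$ translates them by $-\alpha$.

\begin{rem}
The invariance of $B$ can also be seen on the cone $C\subset\R^{n+1}$ over
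$\Omega$, on which $\Gamma$ acts linearly. Write the points of $C$ as
$x=x^0(1,y)$. A compatible connection corresponds to the invariant principal
connection $\beta=d\log x^0-a$ on the $\R^+$-bundle $C\to\Omega$. Then $B$ is
the set of covectors $\beta_x-\xi$, where $\xi$ runs through the slice
$\{\xi(x)=1\}$ of the closed dual cone.
\end{rem}

\section{An invariant measure}

Let $S(B_y,\cdot)$ be the surface area measure of $B_y$ on the Euclidean unit
sphere $S^{n-1}$, see Appendix \ref{AConvex}. It equals $S(P_y,\cdot)$, and so
does not depend on $\nabla$. To a continuous function $f$ on $T\Omega$ which is
homogeneous of degree $1$ we associate the density
\[
  D(f):=\Big(\int_{S^{n-1}}f(y,u)\,S(B_y,du)\Big)\,|dy|
\]
on $\Omega$.

\begin{lemma}\label{LNatural}
For every $\gamma\in\Gamma$ we have $D(f\circ T\gamma)=\gamma^*D(f)$.
\end{lemma}

\begin{proof}
Fix $y$ and let $A:=T_y\gamma$. The invariance of $G$ means that
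$B_y=A^{\top}B_{\gamma y}$. Suppose first that $f(\gamma y,\cdot)$ is the
support function of a convex body $L$. Then $f(\gamma y,A\,\cdot)$ is the
support function of $A^\top L$. By (\ref{AMixed}), the identity to be proved at
$y$ is
\[
  V_1(A^\top B_{\gamma y},A^\top L)=|\det A|\;V_1(B_{\gamma y},L),
\]
which is the transformation law of mixed volumes. The general case follows,
because differences of support functions are dense in $C(S^{n-1})$.
\end{proof}

Consequently, for a continuous function $f$ on $TM$ which is homogeneous of
degree $1$, the density $D(f)$ is defined on $M$. We define a finite positive
measure $\mu$ on $SM$ by
\begin{equation}\label{EMu}
  \int_{SM}f\,d\mu:=\int_MD(f),
\end{equation}
where on the right $f$ is extended homogeneously of degree $1$.

Let $h$ be the support function of $\overline\Omega$. For almost every
$w\in S^{n-1}$ there is exactly one point $z(w)\in\partial\Omega$ with
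$w\cdot z(w)=h(w)$.

\begin{lemma}\label{LFormula}
For $f$ as above and $y\in\Omega$,
\begin{equation}\label{EFormula}
  \int_{S^{n-1}}f(y,u)\,S(B_y,du)
  =\int_{S^{n-1}}\frac{f\big(y,z(w)-y\big)}{\big(h(w)-w\cdot y\big)^n}\,dw .
\end{equation}
\end{lemma}

\begin{proof}
We may replace $B_y$ by $P_y$, which contains the origin in its interior. The
radial function of $P_y$ is $\rho(w)=(h(w)-w\cdot y)^{-1}$. Every nonzero vector
is a positive multiple of a unique $u=z-y$ with $z\in\partial\Omega$, and then
$F(y,u)=1$. This vector is an outer normal of $P_y$ at $\rho(w)w$ if and only if
$\rho(w)\,w\cdot u=1$, that is, if and only if $w\cdot z=h(w)$. Now apply
(\ref{ACone}) to the function $f/F$, which is homogeneous of degree $0$.
\end{proof}

\begin{prop}\label{PInvariant}
The measure $\mu$ is invariant under the flow $\phi$.
\end{prop}

\begin{proof}
Since $\phi$ is smooth and $SM$ is closed, it suffices to show that
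$\int\mathsf{Y}\chi\,d\mu=0$ for all $\chi\in C^\infty(SM)$. Using a partition
of unity on $M$, we may assume that $\chi$ is supported over a small ball. We
lift the ball to $\Omega$ and regard $\chi$ as a smooth function $\chi(y,v)$,
homogeneous of degree $0$ in $v$ and compactly supported in $y$. The orbits of
$\phi$ are straight lines with constant direction. Hence the extension of
$\mathsf{Y}\chi$ which is homogeneous of degree $1$ is $\mathsf{X}\chi$.

Fix $w$, write $z=z(w)$, and consider the vector field
\[
  Z(y):=\frac{z-y}{\ell(y)^n},\qquad \ell(y):=w\cdot(z-y)=h(w)-w\cdot y>0,
\]
on $\Omega$. It is divergence-free:
\[
  \dive Z=-\frac{n}{\ell^n}+\frac{n\,w\cdot(z-y)}{\ell^{n+1}}=0 .
\]
The function $\chi_w(y):=\chi(y,z-y)$ is smooth and has compact support in
$\Omega$. The direction of $z-y$ is constant along the integral curves of $Z$,
so
\[
  Z\chi_w=\ell^{-n}\,(\mathsf{X}\chi)(y,z-y).
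\]
By Lemma \ref{LFormula} and Fubini's theorem,
\[
  \int_{SM}\mathsf{Y}\chi\,d\mu
  =\int_{S^{n-1}}\int_\Omega\dive(\chi_wZ)\,dy\,dw=0 .\qedhere
\]
\end{proof}

Volumes and mixed volumes of convex bodies in a cotangent space are densities
at its base point. They can therefore be integrated over $M$.

\begin{prop}\label{PIdentity}
For every compatible connection $\nabla$,
\begin{equation}\label{EIdentity}
  \int_{SM}\psi_\nabla\,d\mu=n\int_M\big(\vol(B)-V_1(B,-B)\big).
\end{equation}
This number does not depend on $\nabla$. It is at most $0$, and it vanishes if
and only if every $P_y$, $y\in\Omega$, has a centre of symmetry.
\end{prop}

\begin{proof}
The function $\log H$ on $SM$ is continuous and has a continuous derivative
along the flow. So $\int\mathsf{Y}\log H\,d\mu=0$ by Proposition
\ref{PInvariant}. By (\ref{EPsiG}) and (\ref{EMu}), the left hand side of
(\ref{EIdentity}) equals $\int_M\big(D(G)-D(\check G)\big)$. Since $G$ and
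$\check G$ are the support functions of $B$ and $-B$, formula (\ref{AMixed})
gives
\[
  D(G)=n\vol(B),\qquad D(\check G)=n\,V_1(B,-B).
\]
This proves (\ref{EIdentity}). Both densities are unchanged by translations of
$B$, so they do not depend on $\nabla$.

As $B$ and $-B$ have the same volume, Minkowski's inequality
(\ref{AMinkowski}) gives $V_1(B,-B)\geq\vol(B)$. Equality holds exactly at the
points where $-B$ is a translate of $B$, that is, where $B$ has a centre of
symmetry. The integrand is continuous, which proves the last assertion.
\end{proof}

\section{Complete connections on convex projective manifolds}

It remains to determine the case of equality. Projective characterizations of
the ellipsoid of the following kind are classical in convex geometry. We
include a short proof.

\begin{lemma}\label{LEllipsoid}
If $P_y$ has a centre of symmetry for every $y\in\Omega$, then $\Omega$ is an
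ellipsoid.
\end{lemma}

\begin{proof}
The centre of $P_y$ is its centroid,
\[
  b_y=\frac{n}{n+1}\,
  \frac{\int_{S^{n-1}}w\,(h(w)-w\cdot y)^{-n-1}\,dw}
       {\int_{S^{n-1}}(h(w)-w\cdot y)^{-n}\,dw},
\]
so $b$ is a smooth $1$-form on $\Omega$. The symmetry of $P_y$ about $b_y$
means that $F-\check F=2b$. Applying $\mathsf{X}$ and using (\ref{EOkada}), we
get $F^2+\check F^2=2\,\mathsf{X}b$. Hence
\[
  H^2=2(F^2+\check F^2)-(F-\check F)^2=4Q,\qquad Q:=\mathsf{X}b-b^2 .
\]
For fixed $y$, the function $Q(y,\cdot)$ is a quadratic form, and it is
positive definite because $H>0$. Thus $F=\sqrt Q+b$ is the support function of
an ellipsoid. So $P_y$ is an ellipsoid with the origin in its interior, and its
polar body $\overline\Omega-y$ is an ellipsoid as well.
\end{proof}

\begin{theorem}\label{TMain}
Let $M=\Omega/\Gamma$ be a closed properly convex projective manifold of
dimension $n\geq2$.
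\begin{enumerate}
\item There is a geodesically complete compatible connection on $M$ if and only
  if $M$ is hyperbolic.
\item Let $M$ be hyperbolic, with Levi-Civita connection $\nabla$. Then
  $\nabla^\alpha$ is complete if and only if $\alpha$ is exact.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\nabla$ be compatible and complete. By Lemma \ref{LMean} and
Proposition \ref{PInvariant}, $\int\psi_\nabla\,d\mu=0$. By Proposition
\ref{PIdentity}, every $P_y$ has a centre of symmetry. By Lemma
\ref{LEllipsoid}, $\Omega$ is an ellipsoid. Conversely, if $\Omega$ is an
ellipsoid, the Hilbert metric is the Klein model of hyperbolic space, and its
Levi-Civita connection is compatible and complete.

(2) Take for $g$ the hyperbolic metric, so that
$\psi_{\nabla^\alpha}=-2\alpha$. If $\alpha$ is exact, the speed
(\ref{ESpeed}) is bounded and $\nabla^\alpha$ is complete. Conversely, let
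$\nabla^\alpha$ be complete. Lemma \ref{LMean}, applied to the invariant
measures on periodic orbits, shows that $\alpha$ has integral zero over every
closed geodesic. On a closed Riemannian manifold of negative curvature a smooth
$1$-form with this property is exact \cite{CS}.
\end{proof}

\begin{exam}\label{ExTorus}
Let $\Omega$ be a triangle, and let $\Gamma\cong\mathbb{Z}^2$ be a lattice in
the group of projective transformations which preserve $\Omega$ and fix its
vertices. Then $M$ is a torus. Each $B_y$ is a triangle, for which
$V_1(B,-B)=2\vol(B)$. The measure $\mu$ is carried by the three families of
lines which run into the vertices. Every compatible connection has an
incomplete geodesic in one of these families.
\end{exam}

In the strictly convex case, incompleteness is the typical behaviour.

\begin{theorem}\label{TAlmost}
Let $M$ be strictly convex and not hyperbolic, and let $\nabla$ be any
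compatible connection. Then for Lebesgue almost every $v\in TM$ the maximal
geodesic with initial velocity $v$ is defined on a bounded interval.
\end{theorem}

\begin{proof}
We use two known results.

First, by Benoist \cite{Ben}, the boundary $\partial\Omega$ is of class $C^1$,
and the geodesic flow of the Hilbert metric of $M$ is a transitive Anosov flow.
Its weak unstable leaves lift to the sets of vectors with a given backward
endpoint in $\partial\Omega$. The smooth flow $\phi$ differs from this flow by
a $C^1$ change of time, so it has the same properties.

Second, by Bowen and Ruelle \cite{BR}, the time average of a continuous
function under a transitive $C^2$ Anosov flow exists and is constant Lebesgue
almost everywhere. Applying this to the reversed flow, we find a constant
$\kappa$ with $\psi_\nabla^-=\kappa$ Lebesgue almost everywhere.

The existence and the value of $\psi_\nabla^-(v)$ depend only on the weak
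unstable leaf of $v$. Let $E\subset\partial\Omega$ be the Borel set of backward
endpoints for which $\psi^-_\nabla$ exists and is negative. By Proposition
\ref{PIdentity} and Lemma \ref{LEllipsoid} we have $\int\psi_\nabla\,d\mu<0$.
So, by Birkhoff's theorem, the vectors with backward endpoint in $E$ form a set
of positive $\mu$-measure.

By (\ref{EFormula}) and Fubini's theorem, there is a point
$z=z(w)\in\partial\Omega$ such that the union of the segments joining $z$ to
$E$ has positive volume. This union is a Lipschitz image of $E\times[0,1]$.
Hence $E$ has positive $(n-1)$-dimensional measure. For each $y\in\Omega$, the
radial projection of $\partial\Omega$ onto the sphere of directions at $y$ is
bi-Lipschitz. It follows that $\psi^-_\nabla<0$ on a set of positive Lebesgue
measure in $SM$, and so $\kappa<0$.

By Lemma \ref{LMean}, almost every geodesic is incomplete in the past. The map
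$v\mapsto-v$ reverses geodesics and preserves null sets, so almost every
geodesic is incomplete in the future too.
\end{proof}

A \emph{Weyl connection} is a connection with $\nabla g=2\theta\otimes g$ for
some Riemannian metric $g$ and some $1$-form $\theta$. For surfaces, the next
statement is due to Mettler and Paternain \cite{MP}.

\begin{cor}
If $M$ has a compatible Weyl connection, then $M$ is hyperbolic.
\end{cor}

\begin{proof}
With respect to $g$ we have $\psi_\nabla=\theta$. By (\ref{EPsiChange}), the
geodesics of $\nabla^{\theta/2}$ have constant speed. So this connection is
complete, and Theorem \ref{TMain} applies.
\end{proof}

Lift $\Gamma$ to a group of linear maps of determinant $\pm1$ which preserve
the cone $C$ over $\Omega$. Let $\Sigma\subset C$ be a smooth
$\Gamma$-invariant hypersurface which meets each ray of $C$ once and
transversally. Its \emph{centroaffine connection} is obtained by projecting the
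flat connection of $\R^{n+1}$ to $T\Sigma$ along the position vector. An
example is the affine sphere asymptotic to $\partial C$ \cite{CY}, whose
centroaffine connection is its Blaschke connection.

\begin{cor}
If the centroaffine connection of $\Sigma$ is complete, then $C$ is a Lorentz
cone. In particular, the Blaschke connection of the affine sphere of $C$ is
complete only if this affine sphere is a hyperboloid.
\end{cor}

\begin{proof}
A geodesic $x(s)$ of the centroaffine connection has $\ddot x$ proportional to
$x$. So $x\wedge\dot x$ is constant, and the geodesic lies in a plane through
the origin. The connection therefore descends to a compatible connection on
$M$, and Theorem \ref{TMain} applies.
\end{proof}

\section{Projective classes on arbitrary manifolds}

The obstruction passes from a totally geodesic submanifold to the ambient
manifold.

\begin{lemma}\label{LSub}
Let $\nabla$ be a connection on a manifold $N$, and let $M\subset N$ be a
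compact embedded totally geodesic submanifold. If the projective class of
$\nabla$ contains a complete connection, so does the projective class of the
connection induced on $M$.
\end{lemma}

\begin{proof}
By (\ref{EProj}), $M$ is totally geodesic for $\nabla^\alpha$, and the induced
connection undergoes the projective change defined by $\alpha|_{TM}$. The
geodesic spray of $\nabla^\alpha$ is tangent to the submanifold $TM$, which is
closed in $TN$. If the spray is complete, so is its restriction to $TM$.
\end{proof}

\begin{theorem}\label{TEvery}
\begin{enumerate}
\item Let $N$ be a manifold of dimension at least three and $U\subset N$ a
  nonempty open set. Every connection on $N$ can be modified inside $U$ so that
  its projective class contains no complete connection.
\item For every $n\geq2$ there is a pseudo-Riemannian manifold of signature
  $(n,n)$ whose Levi-Civita connection is not projectively equivalent to any
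  complete connection.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Embed the torus $M$ of Example \ref{ExTorus} in a coordinate ball in $U$,
with a tubular neighbourhood $M\times\R^{\dim N-2}$. On this neighbourhood take
the product of a compatible connection on $M$ and the flat connection. Patch it
to the given connection by a cutoff function equal to $1$ near $M$. Then $M$ is
totally geodesic, and the assertion follows from Lemma \ref{LSub} and Theorem
\ref{TMain}.

(2) Let $M$ be a closed properly convex $n$-manifold which is not hyperbolic,
for instance a torus covered by a simplex. Let $\Gamma_{ij}^k$ be the
Christoffel symbols of a compatible connection. Its Riemann extension \cite{PW}
is the metric
\[
  2\sum_i d\xi_i\,dx^i-2\sum_{i,j,k}\xi_k\,\Gamma_{ij}^k\,dx^i\,dx^j
\]
on $T^*M$, of signature $(n,n)$. The Euler--Lagrange equations for the
variables $\xi_k$ are the geodesic equations of the connection. The remaining
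equations are linear and homogeneous in $\xi$. So the zero section is totally
geodesic and carries the given connection. We conclude as in (1).
\end{proof}

\section*{Open problems}
\addcontentsline{toc}{section}{Open problems}

The following questions are not answered by the methods above.

\begin{enumerate}
\item Theorem \ref{TEvery} needs dimension at least three. Does every
  projective class on $\R^2$, or on $S^2$, contain a complete connection?
\item Which closed flat projective manifolds that are not properly convex carry
  a complete compatible connection? The round sphere and the closed complete
  affine manifolds do.
\item Does Theorem \ref{TMain}(1) hold for noncompact properly convex manifolds
  of finite volume? There a projective change may be unbounded, and
  $\psi_\nabla$ need not be integrable.
\item Does Theorem \ref{TAlmost} remain true without strict convexity?
\end{enumerate}

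\appendix

\section{Mixed volumes}\label{AConvex}

The following facts can be found in \cite[Chapters 4, 5 and 7]{Sch}. Let
$K,L\subset\R^n$ be compact convex sets with nonempty interior, with support
functions $h_K$ and $h_L$.

The \emph{surface area measure} $S(K,\cdot)$ assigns to a Borel set
$\omega\subset S^{n-1}$ the area of the set of points of $\partial K$ which
have an outer unit normal in $\omega$. It is unchanged by translations of $K$
and depends weakly continuously on $K$.

The \emph{first mixed volume} is
\begin{equation}\label{AMixed}
  V_1(K,L):=\frac1n\,\frac{d}{dt}\Big|_{t=0^+}\vol(K+tL)
  =\frac1n\int_{S^{n-1}}h_L(u)\,S(K,du).
\end{equation}
It is continuous and translation invariant in each argument. We have
$V_1(K,K)=\vol(K)$, and $V_1(AK,AL)=|\det A|\,V_1(K,L)$ for $A\in GL(n,\R)$.

\emph{Minkowski's inequality} \cite[Theorem 7.2.1]{Sch} states that
\begin{equation}\label{AMinkowski}
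  V_1(K,L)^n\geq\vol(K)^{n-1}\vol(L),
\end{equation}
with equality if and only if $L=\lambda K+v$ for some $\lambda>0$ and
$v\in\R^n$.

Finally, suppose that $K$ contains the origin in its interior, and let $\rho$
be its radial function. For almost every $w\in S^{n-1}$ there is a unique outer
unit normal $\nu(w)$ at the boundary point $\rho(w)w$. For every continuous
function $\varphi$ on $S^{n-1}$,
\begin{equation}\label{ACone}
  \int_{S^{n-1}}\varphi(u)\,h_K(u)\,S(K,du)
  =\int_{S^{n-1}}\varphi\big(\nu(w)\big)\,\rho(w)^n\,dw .
\end{equation}
Indeed, if $\varphi$ is replaced by the indicator function of a Borel set
$\omega$, both sides equal $n$ times the volume of the cone from the origin
over the part of $\partial K$ with normals in $\omega$.

\end{document}
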